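\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\WW}{\mathbb W}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\dd}{\mathsf d}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{The sharp error of the Gaussian correction to averaging for slow-fast stochastic partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Averaging approximates the slow component of a slow-fast stochastic reaction-diffusion system with an error of order $\sqrt\e$. Wang and Roberts asserted that adding the Gaussian deviation process lowers the error to order $\e$. This article finds the true error. At each fixed time it is $O(\e)$ in the Wasserstein distance of any finite order. Uniformly over a time interval it is $O(\e\log(1/\e))$. An example attains both orders, so the assertion holds at fixed times and fails for paths. The slow nonlinearity may grow polynomially, and both the noise and the limiting covariance may be degenerate. The main tool is a strong approximation of Koml\'os--Major--Tusn\'ady type for Hilbert space valued functionals of Gaussian noise.
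\end{abstract}

\noindent\textit{Keywords:} slow-fast systems, averaging, normal deviations, strong approximation, martingale embedding

\section{Introduction}

A model with two time scales is usually simplified by averaging out its fast modes. A Gaussian correction then restores the lost fluctuations, and one needs to know the error of the corrected model.

For stochastic partial differential equations the averaging principle goes back to Cerrai and Freidlin~\cite{CF}. Polynomial reaction terms are treated in \cite{Ce11,WR}, and the strong order $1/2$ in \cite{Br,RXY}. Cerrai~\cite{Ce09} and Wang and Roberts~\cite{WR} studied the Gaussian limit of the normalised deviation. The latter assert that this limit gives an approximation with error $O(\e)$, but their limit theorem carries no rate. This article decides in what sense the assertion is true.

On a bounded interval $D$, with $A=\partial_{xx}$ and Dirichlet boundary condition, consider
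\begin{align}
du^\e&=[Au^\e+f(u^\e,v^\e)]\,dt+dW_1, & u^\e(0)&=u_0,\label{e:u}\\
dv^\e&=\e^{-1}[Av^\e+g(u^\e,v^\e)]\,dt+\e^{-1/2}dW_2, & v^\e(0)&=v_0,\label{e:v}
\end{align}
where $W_1,W_2$ are independent Wiener processes in $L^2(D)$. The averaged equation and the deviation equation are
\begin{align}
du&=[Au+\bar f(u)]\,dt+dW_1, & u(0)&=u_0,\label{e:av}\\
dz&=[Az+\bar f'(u)z]\,dt+\sqrt{B(u)}\,d\overline W, & z(0)&=0,\label{e:z}
\end{align}
with coefficients defined in Section~\ref{s:main}. We construct couplings that keep $W_1$ fixed and satisfy, in every $L^p(\Omega)$,
\[
|u^\e(t)-u(t)-\sqrt\e z(t)|=O(\e),\qquad
\sup_{t\le T}|u^\e(t)-u(t)-\sqrt\e z(t)|=O(\e\log(1/\e)).
\]
The first coupling depends on $t$. Neither order can be improved.

The closest earlier rate is due to R\"ockner, Xie and Yang~\cite{RXY}. For $z^\e=(u^\e-u)/\sqrt\e$ they bound $|\E\varphi(z^\e(t))-\E\varphi(z(t))|$ by $C\e^{1/2-\gamma}$, for any $\gamma>0$ and $\varphi\in C_b^4$. Our first estimate gives $C\e^{1/2}$ for every Lipschitz $\varphi$. The hypotheses are not nested. They allow H\"older dependence on $v$ and a non-contracting fast equation, but need non-degenerate noise and linear growth in $u$.

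The known coupling rates are weaker than ours even for finite dimensional systems. In $\R^d$, Kifer~\cite{Ki} bounds the $2M$th moment of the uniform error by $C\e^{M+\delta}$ with $\delta=1/(270d)$; see \cite{BK} for fully coupled diffusions. For scalar diffusions, the Wasserstein bounds of \cite{BS,Dh} for $z^\e(t)$ are of order $\e^{1/4}$.

The logarithm is the one found by Koml\'os, Major and Tusn\'ady~\cite{KMT} for random walks. Multidimensional versions of their theorem impose conditions on the covariances~\cite{Za}, and the Hilbert space rates of \cite{GZ} depend on the decay of the eigenvalues. Here $B(u(t))$ has infinite rank, may degenerate, and varies roughly in time. Section~\ref{s:coupling} therefore proves a coupling theorem with no condition on the covariance.

That proof starts from the martingale embedding method of Eldan, Mikulincer and Zhai~\cite{EMZ}. It also uses Lindeberg replacement and finite range approximation, the latter as in \cite{BLW}. The new ingredients are a paraproduct-type decomposition along a flow damped by the covariance itself, and the use of hypercontractivity to borrow variance from later stages of the embedding.

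\section{Preliminaries and main results}\label{s:main}

Let $H=L^2(D)$, with norm $|\cdot|$, and let $\lambda_1$ be the least eigenvalue of $-A$. The space $H^\alpha$ has norm $|x|_\alpha=|(-A)^{\alpha/2}x|$, so $H^1=H^1_0(D)$. We write $\|X\|_p$ for the $L^p(\Omega)$ norm of $|X|$. The covariance of $W_i$ is $Q_i$, which may be zero. Subscripts $u,v$ denote partial derivatives.

\begin{description}
\item[H$_1$] $f\in C^2(\R^2)$, and for some constant $C_f$,
\[
f_u\le C_f,\qquad |f_v|\le C_f,\qquad |f_u(x,y)|+|\nabla^2f(x,y)|\le C_f(1+|x|)^{C_f}.
\]
\item[H$_2$] $g\in C^2(\R^2)$ has bounded first and second derivatives, and $\sup g_v<\lambda_1$.
\item[H$_3$] $\tr[(-A)^{1/2}Q_1]<\infty$, $\tr Q_2<\infty$, $u_0\in H^1$ and $v_0\in H$.
\end{description}
Compared with \cite{WR}, we add smoothness and take $u_0\in H^1$. We drop the sign conditions and the restriction to cubic growth, and the condition involving $\lambda_1$ is only one-sided.

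Write $W_2(t)=\sqrt\e\,Q_2^{1/2}W(t/\e)$, where $W$ is a two-sided cylindrical Wiener process on $H$, independent of $W_1$. For $x\in H^1$ let $\eta_x(\tau)$, $\tau\in\R$, be the stationary solution of
\begin{equation}\label{e:frozen}
d\eta=[A\eta+g(x,\eta)]\,d\tau+Q_2^{1/2}dW .
\end{equation}
Let $J_x(\tau,r)$ be the propagator of $A+g_v(x,\eta_x(\cdot))$. Define
\begin{align*}
\bar f(x)&=\E f(x,\eta_x(0)),\qquad \xi(x,\tau)=f(x,\eta_x(\tau))-\bar f(x),\\
K_\sigma(x,\tau)&=f_v(x,\eta_x(\tau))\,J_x(\tau,\tau-\sigma)\,g_u(x,\eta_x(\tau-\sigma)),\\
\Lambda(x,\tau)&=f_u(x,\eta_x(\tau))+\int_0^\infty K_\sigma(x,\tau)\,d\sigma ,
\end{align*}
where functions act by multiplication. The coefficients of \eqref{e:z} are
\[
\bar f'(x)=\E\Lambda(x,0),\qquad B(x)=\int_\R\E[\xi(x,\tau)\otimes\xi(x,0)]\,d\tau ,
\]
and $\overline W$ is a cylindrical Wiener process independent of $W_1$. The operator $\bar f'$ is the full derivative of $\bar f$, as in \cite{RXY}. The arXiv version of \cite{WR} has only $\E f_u$ here, which omits the dependence of $\eta_x$ on $x$.

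Let $X,X'$ take values in a separable Banach space $E$. Define $\dd_p^E(X,X')$ as the $L^p(\Omega)$ norm of the $p$-Wasserstein distance between their conditional laws given $W_1$. Optimal couplings can be chosen measurably \cite[Corollary~5.22]{Vi}. So $\dd_p^E$ is the least value of $\|\,|X-X'|_E\|_p$ over couplings with a common $W_1$.

Fix $T>0$ and let $0<\e\le1/2$. The first theorem has the familiar order, and is needed as a step.

\begin{theorem}\label{t:av}
Assume \textbf{H$_1$}--\textbf{H$_3$}. For each $p<\infty$,
\[
\Big\|\sup_{t\le T}|u^\e(t)-u(t)|\Big\|_p\le C\sqrt\e .
\]
\end{theorem}

Our main result is the following.

\begin{theorem}\label{t:dev}
Assume \textbf{H$_1$}--\textbf{H$_3$}. For each $p<\infty$ there is $C$, independent of $\e$, such that
\begin{align}
\sup_{t\le T}\dd_p^H\big(u^\e(t),\,u(t)+\sqrt\e z(t)\big)&\le C\e,\label{e:fixed}\\
\dd_p^{C([0,T];H)}\big(u^\e,\,u+\sqrt\e z\big)&\le C\e\log(1/\e).\label{e:path}
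\end{align}
\end{theorem}

\begin{theorem}\label{t:sharp}
There is a system satisfying \textbf{H$_1$}--\textbf{H$_3$}, and a constant $c>0$, with the following properties.
\begin{enumerate}
\item[(a)] $\dd_1^H(u^\e(t),u(t)+\sqrt\e z(t))\ge c\e$ for $\e\le t\le T$.
\item[(b)] Under every coupling, $\sup_{t\le T}|u^\e-u-\sqrt\e z|\ge c\e\log(1/\e)$ with probability tending to one as $\e\to0$.
\end{enumerate}
\end{theorem}

\section{Some a priori estimates}

The positive constants $C,\kappa$ do not depend on $\e$ and may change from line to line. Put $k(s)=(1+s^{-1/2})e^{-\kappa s}$. Then $k*k\le Ck$ after decreasing $\kappa$. The symbol $\Pi$ stands for a bound $C(1+\sup|x|_1)^C$, where $x$ runs over the slow states involved. We write $X=O(a)$ if $\|X\|_p\le C_pa$ for all $p<\infty$, uniformly in times and indices. The norm is that of $H$ unless stated otherwise.

Let $J$ be the propagator of $A+c(\tau)$, where $\inf g_v\le c\le\sup g_v$. The energy inequality, Duhamel's formula and duality give
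\begin{equation}\label{e:J}
|J(\tau,r)|_{H\to H}\le e^{-\kappa(\tau-r)},\qquad
|J(\tau,r)|_{H\to H^1}+|J(\tau,r)|_{H^{-1}\to H}\le Ck(\tau-r).
\end{equation}
We use $H^1\subset L^\infty$ and $L^1\subset H^{-1}$ freely. Set
\[
\Xi(x;\tau,r)=f_v(x,\eta_x(\tau))J_x(\tau,r)Q_2^{1/2},\qquad r<\tau .
\]

\begin{lemma}\label{l:fast}
Equation \eqref{e:frozen} has a unique stationary solution. For $q\ge2$ and $\sigma=\tau-r>0$ the following hold.
\begin{enumerate}
\item[(i)] $\|\,|\eta_x(\tau)|_1\|_q\le C(1+|x|)\sqrt q$ and $|\eta_x(\tau)-\eta_{x'}(\tau)|_1\le C|x-x'|$. Also $|\xi(x,\tau)|_1\le\Pi(1+|\eta_x(\tau)|_1)$.
\item[(ii)] We have
\begin{align*}
|K_\sigma|_{H\to H}+|\Xi|_{\HS(H,H)}&\le Ce^{-\kappa\sigma},\\
|K_\sigma|_{H^{-1}\to H}+|\Xi|_{\HS(H,H^1)}&\le\Pi k(\sigma)(1+|\eta_x(r)|_1+|\eta_x(\tau)|_1).
\end{align*}
\item[(iii)] Replacing $(x,\eta_x)$ by another pair $(x',\eta')$ changes $K_\sigma$ in operator norm on $H$, and $\Xi$ in $\HS(H,H)$, by at most
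\[
\Pi k(\sigma)\Big(|x-x'|+\sup_{[r,\tau]}|\eta_x-\eta'|\Big).
\]
\item[(iv)] Resampling the increments of $W$ before time $\tau-m$ changes $\xi(x,\tau)$ in $H$, and $\Lambda(x,\tau)$ in operator norm, by $O(\Pi e^{-\kappa m})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The difference of two solutions with the same $x$ and the same noise evolves by a propagator satisfying \eqref{e:J}. This gives existence and uniqueness. It also shows that if the noise is unchanged on $[s_0,s]$, the new solution $\tilde\eta_x$ satisfies
\begin{equation}\label{e:forget}
|\eta_x(s)-\tilde\eta_x(s)|\le e^{-\kappa(s-s_0)}Z,\qquad |\eta_x(s)-\tilde\eta_x(s)|_1\le Ck(s-s_0)Z,
\end{equation}
where $Z=|\eta_x(s_0)-\tilde\eta_x(s_0)|$.

The process $V_2(\tau)=\int_{-\infty}^\tau e^{(\tau-s)A}Q_2^{1/2}dW(s)$ is stationary and Gaussian in $H^1$. For suitable propagators $J$ we have
\[
\eta_x-V_2=\int Jg(x,V_2)\,ds,\qquad \eta_x-\eta_{x'}=\int J[g(x,\eta_{x'})-g(x',\eta_{x'})]\,ds .
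\]
With the chain rule, and since $\xi$ vanishes on $\partial D$, this proves (i).

Part (ii) follows from \eqref{e:J}. Indeed, $f_v(x,\eta)$ and $g_u(x,\eta)$ are bounded, and are multipliers on $H^{\pm1}$ with norm at most $\Pi(1+|\eta|_1)$.

For (iii), change one factor at a time. The changes in $f_v$, $g_u$ and $g_v$ are controlled in $H$. For the first use $J:H\to L^\infty$, for the second $J:L^1\to H$, and for the third $J-J'=\int J(c-c')J'$.

Part (iv) is immediate for $m\le1$. For $m>1$ it follows from \eqref{e:forget}, using (iii) for $\sigma\le m/2$ and (ii) for $\sigma>m/2$.
\end{proof}

Thus $\bar f:H^1\to H$ is locally Lipschitz and $B(x)$ is trace class. Moreover $|\bar f'(x)|_{H\to H}\le\Pi$ and $\langle\bar f'(x)y,y\rangle\le C|y|^2$.

For a path $N$ with $N(0)=0$, write $\cT N(t)=\int_0^te^{(t-s)A}dN(s)$. Integration by parts gives
\begin{align}
\cT N(t)&=N(t)+\int_0^tAe^{(t-s)A}N(s)\,ds\label{e:T1}\\
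&=e^{tA}N(t)+\int_0^tAe^{(t-s)A}(N(s)-N(t))\,ds.\label{e:T2}
\end{align}

\begin{lemma}\label{l:conv}
\begin{enumerate}
\item[(i)] If $N(t)-N(s)=O(a\sqrt{t-s})$ in $H^\alpha$, then $\sup_t|\cT N(t)|_{\alpha+1/2}=O(a)$.
\item[(ii)] Let $X(t)=O(a)$ in $H^\alpha$ be adapted to a filtration $\cG_t$, with $\E[X(t)|\cG_{t-h}]=0$. Then $N=\int_0^\cdot X\,dt$ satisfies the hypothesis of (i) with $a\sqrt h$ in place of $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Kolmogorov's criterion, the norm of $N$ in $C^{1/3}([0,T];H^\alpha)$ is $O(a)$. Since $(t-s)^{-5/4+1/3}$ is integrable, \eqref{e:T2} gives (i). Part (ii) is trivial for $t-s\le h$. Otherwise write $N(t)-N(s)=\int_0^h\sum_iX(s+r+ih)\,dr$. The inner sum has $O((t-s)/h)$ martingale differences, and Burkholder's inequality applies.
\end{proof}

\begin{lemma}\label{l:slow}
Equations \eqref{e:u}--\eqref{e:av} have unique global mild solutions, and
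\[
\sup_{t\le T}(|u^\e(t)|_1+|u(t)|_1)=O(1),\quad v^\e(t)=O(1),\quad u(t)-u(s)=O(\sqrt{t-s}).
\]
\end{lemma}

\begin{proof}
The nonlinearities are locally Lipschitz from $H^1\times H$ to $H$, so a priori bounds suffice. Let $V_1=e^{tA}u_0+\cT W_1$. Lemma~\ref{l:conv}(i) with $\alpha=1/2$ gives $\sup_t|V_1|_1=O(1)$. Subtracting $V_2(t/\e)$ from $v^\e$ and using \eqref{e:J} gives
\[
|v^\e(t)|\le O(1)+C\sup_{s\le t}|u^\e(s)| .
\]
The function $y=u^\e-V_1$ solves $\dot y=Ay+cy+f(V_1,v^\e)$ with a potential $c\le C_f$. By the comparison principle,
\[
|y(t)|_{L^\infty}\le C\int_0^t(t-s)^{-1/4}|f(V_1,v^\e)|\,ds .
\]
Cauchy--Schwarz and Gronwall's lemma give $\sup_t|u^\e|_{L^\infty}=O(1)$. Hence $v^\e$ and $f(u^\e,v^\e)$ are $O(1)$, and the mild formulation gives the bound in $H^1$. The same argument applies to $u$, with $\eta_u$ under the expectation in place of $v^\e$. The increment bound follows from the mild formulation.
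\end{proof}

Let $U(t,s)$ be the propagator of $A+\bar f'(u(t))$. Its norm on $H$ is at most $C$. By Duhamel's formula, its norm on $H^{3/4}$ is at most $\Pi$. Put
\[
\cS N(t)=\int_0^tU(t,s)\,dN(s)=\cT N(t)+\int_0^tU(t,s)\bar f'(u(s))\cT N(s)\,ds .
\]
This formula and \eqref{e:T1} give
\begin{align}
\sup_t|\cS N(t)|&\le\Pi\sup_t|\cT N(t)|,\label{e:S1}\\
|\cS N(t)|&\le\Pi\Big(|N(t)|+\int_0^t(t-s)^{-15/16}|N(s)|_{1/8}\,ds\Big).\label{e:S2}
\end{align}

\section{The averaged equation and its linearisation}

Put $w=u^\e-u$, and extend $u^\e$ and $u$ by $u_0$ to negative times. Write
\[
\xi(t)=\xi(u(t),t/\e),\quad \zeta(t)=\Lambda(u(t),t/\e)-\bar f'(u(t)),\quad N(t)=\int_0^t\xi(s)\,ds .
\]
Let $\cG_t$ be generated by the whole of $W_1$ and the increments of $W$ before time $t/\e$. At time $t$ let
\[
P_i=\E[\,\cdot\,|\cG_{t-i\e}]-\E[\,\cdot\,|\cG_{t-(i+1)\e}],\qquad i\ge0 .
\]
By Lemma~\ref{l:fast}(iv), $\xi=\sum_iP_i\xi$ and $\zeta=\sum_iP_i\zeta$, and the $i$th terms are $O(e^{-\kappa i})$.

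\begin{proof}[Proof of Theorem~\ref{t:av}]
Since $P_i\xi=O(1)$ in $H^1$, interpolation gives $P_i\xi=O(e^{-\kappa i})$ in $H^{1/2}$. Apply Lemma~\ref{l:conv} to each term, with $h=\e$ and a shifted filtration. Then $y=\cT N$ satisfies $\sup_t|y|_1=O(\sqrt\e)$.

For $s\le t$ put $d_t(s)=v^\e(s)-\eta_{u(t)}(s/\e)$. By \eqref{e:J},
\begin{equation}\label{e:d}
|d_t(s)|\le e^{-\kappa s/\e}|d_t(0)|+C\int_0^{s/\e}k(\sigma)|u^\e(s-\e\sigma)-u(t)|\,d\sigma .
\end{equation}
The same bound holds for $|d_t(s)|_1$, with $Ck(s/\e)$ in place of the exponential. In particular
\[
|d_t(t)|\le C\sup_{s\le t}|w(s)|+O(\sqrt\e+e^{-\kappa t/\e}).
\]
Now $w-y$ solves the heat equation with forcing $f(u^\e,v^\e)-f(u,\eta_u(t/\e))$. Insert $f(u+y,v^\e)$ and use $f_u\le C_f$ to get
\[
\frac d{dt}|w-y|\le C_f|w-y|+\Pi|y|+C_f|d_t(t)| .
\]
Gronwall's lemma, whose constant here is deterministic, gives $\sup_t|w|=O(\sqrt\e)$.
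\end{proof}

The next lemma removes the feedback between the two components, up to order $\e$.

\begin{lemma}\label{l:lin}
$\sup_{t\le T}|u^\e(t)-u(t)-\cS N(t)|=O(\e)$.
\end{lemma}

\begin{proof}
Write $\tau=t/\e$. Theorem~\ref{t:av} and \eqref{e:d} give
\begin{equation}\label{e:d2}
d_t(s)=O(\sqrt\e+\sqrt{t-s}+e^{-\kappa s/\e}),\qquad |d_t(t)|_1=O(\sqrt\e+k(\tau)).
\end{equation}
So the forcing of $w-y$ is $O(\sqrt\e+e^{-\kappa\tau})$, and the mild formulation gives $|w(t)|_1=O(\sqrt\e)$. The forcing of $w$ is $O(1)$, and therefore
\begin{equation}\label{e:inc}
w(t)-w(t-\e\sigma)=O(\e(1+\sigma)).
\end{equation}

Linearise the equation for $d_t(s)$ at $(u(t),\eta_{u(t)}(s/\e))$. By \eqref{e:d2}, the Taylor remainder is $O(\e+t-s+e^{-\kappa s/\e})$ in $L^1$. Duhamel's formula and \eqref{e:J} give
\[
f_v\,d_t(t)=\int_0^\infty K_\sigma(u(t),\tau)[u^\e(t-\e\sigma)-u(t)]\,d\sigma+O(\e+e^{-\kappa\tau}).
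\]
The Taylor remainder of $f$ at the same point has norm at most
\[
\Pi\big(|w|_1|w|+|d_t(t)|_1|d_t(t)|\big)=O(\e+k(\tau)).
\]
Together with \eqref{e:inc} this yields
\begin{equation}\label{e:exp}
\dot w=Aw+\bar f'(u)w+\xi+\zeta w-I+O(\e+k(\tau)),
\end{equation}
where
\[
I(t)=\int_0^\infty K_\sigma(u(t),\tau)[u(t)-u(t-\e\sigma)]\,d\sigma .
\]
The last term of \eqref{e:exp} is $O(\e)$ in $L^1(0,T;H)$. By \eqref{e:S1}, it remains to show that the heat convolutions of $\zeta w$ and $I$ are uniformly $O(\e)$.

By \eqref{e:inc},
\[
\zeta(t)w(t)=\sum_i(P_i\zeta(t))\,w(t-(i+1)\e)+O(\e).
\]
The $i$th term is $O(\sqrt\e\,e^{-\kappa i})$. It is $\cG_{t-i\e}$-measurable and centred given $\cG_{t-(i+1)\e}$. Lemma~\ref{l:conv} bounds its convolution by $O(\e e^{-\kappa i})$, which is summable.

For $I$, put $s=(t-\e\sigma)_+$. By Lemma~\ref{l:fast}(i) and (iii), replacing $K_\sigma(u(t),\tau)$ by $K_\sigma(u(s),\tau)$ changes the integrand by $O(\e\sigma k(\sigma))$. The mild formulation gives
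\[
u(t)-u(s)=\int_s^te^{(t-r)A}dW_1(r)+O(\e\sigma)\qquad\text{in }H^{-1}.
\]
By Lemma~\ref{l:fast}(ii), it follows that $I=\int_0^\infty X_\sigma\,d\sigma+O(\e)$, where
\[
X_\sigma(t)=K_\sigma(u(s),\tau)\int_s^te^{(t-r)A}dW_1(r)=O(k(\sigma)\sqrt{\e\sigma}).
\]
Apply Lemma~\ref{l:conv} with $h=\e\sigma$, in the filtration generated by the whole of $W$ and the past of $W_1$. The convolution of $X_\sigma$ is uniformly $O(\e\sigma k(\sigma))$. Integrating in $\sigma$ completes the proof.
\end{proof}

\section{A Gaussian coupling theorem}\label{s:coupling}

This section is independent of the equations, and $\dd_p$ is the ordinary Wasserstein distance. For operators, $|\cdot|$ is the Hilbert--Schmidt norm and $|\cdot|_\op$ the operator norm.

Realise $W$ as $\WW(\cdot,1)$, where $\WW(r,\theta)$, $r\in\R$, $0\le\theta\le1$, is a cylindrical Brownian sheet on $H$. Let $\cF_\theta$ be its filtration in $\theta$, and write $X^\theta=\E[X|\cF_\theta]$. Let $\mathcal A_{r,m}$ be generated by the increments of $W$ in $[r-m,r+m]$.

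\begin{theorem}\label{t:kmt}
Let $\iota:\cK\to\cH$ be an operator between separable Hilbert spaces with $|\iota|\le1$, and let $n\ge2$ be an integer. Let $\gamma_r$, $0\le r\le n$, be a measurable family of Hilbert--Schmidt operators from $H$ to $\cK$, each a function of $W$. Suppose that for some $c>0$ and $0<\beta<1/2$,
\begin{equation}\label{e:hyp}
\|\gamma_r\|_q\le Lq^\beta,\qquad \|\gamma_r-\E[\gamma_r|\mathcal A_{r,m}]\|_q\le Le^{-cm}q^\beta
\end{equation}
for all $r$, all $q\ge2$ and all integers $m\ge0$. Put
\[
M(t)=\int_0^1\!\!\int_0^t\gamma_r^\theta\,\WW(dr,d\theta),
\]
and let $G$ be the centred Gaussian process with the same covariance. Then for $p\ge2$:
\begin{enumerate}
\item[(a)] $\dd_p(\iota M(n),\iota G(n))\le C_pL$;
\item[(b)] $\dd_p\big((\iota M(t))_{t=1}^n,(\iota G(t))_{t=1}^n\big)\le CL(p+\log n)$, for the maximum norm on $\cH^n$.
\end{enumerate}
Here $C$ depends only on $c,\beta$, and $C_p$ only on $c,\beta,p$.
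\end{theorem}

We use the following published facts about Hilbert space valued variables, with $p\ge2$.
\begin{itemize}
\item \emph{Burkholder} \cite{Se}. A stochastic integral $Z$ satisfies
$\|\sup|Z|\|_p\le C\sqrt p\,\|(\tr\langle Z\rangle)^{1/2}\|_p$.
\item \emph{Representation} \cite[Theorem~8.2]{DZ}. A continuous square integrable martingale from $0$ with bracket $\int\Phi\Phi^*$ is the integral of $\Phi$ against a cylindrical Wiener process on an extended filtered space.
\item \emph{Nelson} \cite[Chapter~5]{Ja}. If $X$ is a function of $W$, $\theta<\theta'$ and $2\le q\le1+\theta'/\theta$, then $\|X^\theta\|_q\le\|X^{\theta'}\|_2$.
\item \emph{Rosenthal} \cite{Pi}. For independent centred $Y_i$,
$\|\sum Y_i\|_p\le C_p\sum_{q\in\{2,p\}}(\sum_i\E|Y_i|^q)^{1/q}$.
\item \emph{Talagrand} \cite{Ta,GLZ}. If in addition $|Y_i|\le\varrho$, then
\[
\Big\|\sum Y_i\Big\|_p\le C\Big[\Big(\sum\E|Y_i|^2\Big)^{1/2}+\sqrt p\sup_{|\Theta|\le1}\Big(\sum\E\langle Y_i,\Theta\rangle^2\Big)^{1/2}+p\varrho\Big].
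\]
\end{itemize}

The first lemma turns an identity between covariances into a coupling.

\begin{lemma}\label{l:match}
Let $X$ be the increment of a square integrable stochastic integral over an interval of length $\delta$, with bracket density $S_\theta$. Suppose that
\begin{equation}\label{e:match}
S_\theta-C_\theta=Y\Gamma^*+\Gamma Y^*+R-R'.
\end{equation}
Here $C_\theta$ and $\Gamma$ are deterministic with $\Gamma\Gamma^*\le C_\theta$, while $Y$ and $R,R'\ge0$ are adapted, with $|Y|^2+\tr(R+R')$ integrable. Then on an extension there is a centred Gaussian $X'$, independent of the past of the interval and with covariance $\int C_\theta\,d\theta$, such that for every bounded operator $\pi$,
\[
\|\pi(X-X')\|_p\le C\sqrt{p\delta}\,\sup_\theta\Big(\|\pi Y\|_p+\|\tr\pi(R+R')\pi^*\|_p^{1/2}\Big).
\]
\end{lemma}

\begin{proof}
Add to $X$ the integrals of $Y$ and $\sqrt{R'}$ against new independent Wiener processes. The sum has bracket density
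\[
S_\theta+YY^*+R'=(\Gamma+Y)(\Gamma+Y)^*+(C_\theta-\Gamma\Gamma^*)+R .
\]
By representation it equals
\[
\int(\Gamma+Y)\,d\omega_1+\int(C_\theta-\Gamma\Gamma^*)^{1/2}d\omega_2+\int\sqrt R\,d\omega_3
\]
for independent cylindrical Wiener processes $\omega_i$. Take $X'=\int\Gamma\,d\omega_1+\int(C_\theta-\Gamma\Gamma^*)^{1/2}d\omega_2$. Then $X-X'$ is a sum of four integrals, with integrands $\pm Y$, $\sqrt R$ and $-\sqrt{R'}$. Apply Burkholder's inequality to each.
\end{proof}

The second lemma is deterministic. Let $B(r)\ge0$, $0\le r\le n$, be a bounded measurable family of operators on $\cK$, and let $\mathcal L=L^2(0,n;\cK)$. For $\nu>0$ let $\Psi_\nu(t,r)$ be the propagator of $-B(t)/\nu$, extended by zero for $t<r$. It is a contraction. Define $\psi_\nu(r):\cK\to\mathcal L$ by
\[
(\psi_\nu(r)x)(s)=\nu^{-1}B(s)^{1/2}\Psi_\nu(s,r)x .
\]
Then
\begin{equation}\label{e:step}
1_{t\ge r}\,x=\Psi_\nu(t,r)x+\int_0^tB(s)^{1/2}(\psi_\nu(r)x)(s)\,ds .
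\end{equation}
Thus a step in the path is a decaying residual plus a shift of Gaussian noise with covariance $B$. No inverse of $B$ appears.

\begin{lemma}\label{l:flow}
\begin{enumerate}
\item[(i)] $\int_0^t|\iota\Psi_\nu(t,r)B(r)^{1/2}|^2dr\le\nu/2$.
\item[(ii)] $|\psi_\nu(r)^*\psi_{\nu'}(r')|_\op\le2/(\nu+\nu')$ for all $r,r'$.
\item[(iii)] For every Hilbert--Schmidt $\Theta:\mathcal L\to\cH$,
\begin{gather*}
\sum_{l\ge0}2^l\nu\,\sup_r|\Theta\psi_{2^l\nu}(r)|_\op^2\le C|\Theta|^2,\\
\sum_{l\ge0}\int_0^n|\Theta(\psi_{2^l\nu}-\psi_{2^{l+1}\nu})(r)B(r)^{1/2}|^2dr\le|\Theta|^2 .
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), integrate $\partial_r(\Psi_\nu\Psi_\nu^*)=2\nu^{-1}\Psi_\nu B(r)\Psi_\nu^*$. For (ii), integrate
\[
\partial_s[\Psi_\nu(s,r)^*\Psi_{\nu'}(s,r')]=-(\nu^{-1}+\nu'^{-1})\Psi_\nu(s,r)^*B(s)\Psi_{\nu'}(s,r')
\]
over $\max(r,r')\le s\le n$.

Now take any times $r_l$ and unit vectors $x_l$. By (ii), the vectors $(2^l\nu)^{1/2}\psi_{2^l\nu}(r_l)x_l$ have Gram matrix bounded entrywise by $2\cdot2^{-|l-l'|/2}$. They therefore satisfy Bessel's inequality up to a constant. This gives the first bound in (iii).

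For the second bound, let $h\in\mathcal L$ and $h_\nu(r)=B(r)^{1/2}\psi_\nu(r)^*h$. Differentiating $\psi_\nu(r)^*h$ in $r$ shows that
\[
\nu h_\nu=\mathcal V(h-h_\nu),\qquad\text{where}\quad \mathcal Vh(r)=B(r)^{1/2}\int_r^nB^{1/2}h\,ds .
\]
Since $\langle\mathcal Vh,h\rangle=\frac12|\int_0^nB^{1/2}h\,ds|^2\ge0$ for every $h$, we get $|h_\nu|\le|h|$. For $d=h_\nu-h_{2\nu}$ we have $\mathcal Vd=\nu(h_{2\nu}-d)$, so $\langle h_{2\nu},d\rangle\ge|d|^2$. Hence $|h_\nu|^2-|h_{2\nu}|^2\ge3|d|^2$. Sum this over dyadic $\nu$, and then over $h=\Theta^*e_i$ for an orthonormal basis $e_i$ of $\cH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:kmt}]
By scaling, take $L=1$. In case (a) let $\mathsf a_r=\iota$. In case (b) let $\mathsf a_r=(1_{t\ge r}\iota)_{t=1}^n$, and assume without loss of generality that $p\ge\log n$. The variable to be approximated is the terminal value of the martingale
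\[
X_\theta=\int_0^\theta\!\!\int_0^n\mathsf a_r\gamma_r^{\theta'}\,\WW(dr,d\theta').
\]
Its bracket density is $S_\theta=\int_0^n\mathsf a_r\gamma_r^\theta\gamma_r^{\theta*}\mathsf a_r^*\,dr$. By Jensen's inequality, $C_\theta=\E S_\theta$ increases with $\theta$.

\emph{Step 1: replacement.} Put $\theta_j=1-(2/3)^j$ and $F_j=X_{\theta_j}+G_j$. Here $G_j$ is an independent centred Gaussian with covariance $\int_{\theta_j}^1C_\theta\,d\theta$. Then $F_0$ is the Gaussian target, and $F_j\to X_1$ in $L^p$.

Fix $j$, and set
\[
\delta=\theta_{j+1}-\theta_j,\qquad Q=1+4/\delta,\qquad b=C_0Q^\beta,
\]
with $C_0\ge1$ chosen below. We show that $\dd_p(F_j,F_{j+1})$ is at most $C_pb\sqrt\delta$ in case (a), and at most $Cpb\sqrt\delta$ in case (b). These bounds are summable in $j$ because $\beta<1/2$, and the theorem follows.

Realise $G_{j+1}$ as the increment over $[\theta_j,\theta_{j+1}]$ of an independent Gaussian martingale. Its bracket density is
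\[
\delta^{-1}\int_{\theta_{j+1}}^1C_\theta\,d\theta\ge C_{\theta_{j+2}} .
\]
We apply Lemma~\ref{l:match} to $X_{\theta_{j+1}}-X_{\theta_j}+G_{j+1}$. The resulting $X'$ makes $X_{\theta_j}+X'$ a copy of $F_j$. It therefore suffices to decompose $S_\theta-C_\theta$ as in \eqref{e:match}, for each $\theta\in[\theta_j,\theta_{j+1}]$, with $\Gamma\Gamma^*=C_{\theta_{j+2}}$. Fix such a $\theta$ and put
\[
B(r)=\E[\gamma_r^{\theta_{j+2}}\gamma_r^{\theta_{j+2}*}].
\]

\emph{Step 2: finite range pieces.} Write $\gamma_r^\theta=\sum_{m\ge0}w_r^m$, where $w_r^0=\E\gamma_r$ and
\[
w_r^m=\big(\E[\gamma_r|\mathcal A_{r,m}]-\E[\gamma_r|\mathcal A_{r,m-1}]\big)^\theta,\qquad m\ge1 .
\]
Put $a_m=e^{-cm}$. For a pair $m,m'$ write
\[
a=a_m,\quad a'=a_{m'},\quad \mu=2\max(m,m')+1,\quad Z_r=|w_r^m|/a+|w_r^{m'}|/a' .
\]
By \eqref{e:hyp}, $\|Z_r\|_q\le Cq^\beta$. Expanding the exponential shows that $\|e^{2Z_r^2/b^2}\|_Q\le2$ when $C_0$ is large.

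Conditional expectations with respect to different parts of the sheet commute. So at level $\theta_{j+2}$ the $m$th piece is an orthogonal projection of $\gamma_r^{\theta_{j+2}}$. Since $\theta_{j+2}/\theta\ge1+\delta/2$, Nelson's inequality gives
\[
\|Tw_r^m\|_{2+\delta/2}\le|TB(r)^{1/2}|
\]
for every deterministic bounded operator $T$. By H\"older's inequality, for $i\ge0$ and $w=w_r^m$ or $w_r^{m'}$,
\begin{equation}\label{e:bias}
\E\big[Z_r^i\,e^{Z_r^2/b^2}|Tw|^2\big]\le C_i\,b^i\,|TB(r)^{1/2}|^2 .
\end{equation}
This estimate takes the place of a non-degeneracy assumption.

Let $V_r$ be a function of $r,w_r^m,w_r^{m'}$. Then $\int_0^nV_r\,dr=\int_0^\mu\sum_iV_{s+i\mu}\,ds$, and the inner summands are independent. Rosenthal's inequality and Chernoff's bound give, respectively,
\begin{align}
\Big\|\int(V_r-\E V_r)\,dr\Big\|_p&\le C_p\mu\sum_{q\in\{2,p\}}\Big(\int\E|V_r|^qdr\Big)^{1/q},\label{e:ros}\\
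\Big\|\int V_r\,dr\Big\|_p&\le C\mu p+\int\E(e^{V_r}-1)\,dr\qquad\text{if }V_r\ge0 .\label{e:cher}
\end{align}

\emph{Step 3: case (a).} Add an independent Gaussian with covariance $\delta b^2\iota\iota^*$ to both $F_j$ and $F_{j+1}$. This costs $C_pb\sqrt\delta$, and allows us to take
\[
\Gamma^2=\iota\Big(\int_0^nB(r)\,dr+b^2\Big)\iota^*,\qquad\Gamma\ge0 .
\]
We may assume that $\iota$ has dense range. Then $\Gamma$ has an eigenbasis with eigenvalues $s_i>0$. In this basis put $Y_{ii'}=\Delta_{ii'}/(s_i+s_{i'})$, where $\Delta=S_\theta-C_\theta$. This gives $\Delta=Y\Gamma+\Gamma Y$ and $|Y|\le|\Gamma^{-1/2}\Delta\Gamma^{-1/2}|$.

The operator $T=\iota^*\Gamma^{-1}\iota$ satisfies
\[
|T|_\op\le1/b,\qquad \int|TB(r)^{1/2}|^2dr\le|\iota|^2\le1 .
\]
Let $x_r^m=|\Gamma^{-1/2}\iota w_r^m|^2=\langle w_r^m,Tw_r^m\rangle$. Then $x_r^m\le aZ_r|Tw_r^m|$ and $x_r^m\le a^2Z_r^2/b$. Use the first bound for two factors and the second for the rest. By \eqref{e:bias}, $\int\E(x_r^m)^qdr\le C_q(ab)^q$ for $q\ge2$.

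The $(m,m')$ term of $\Gamma^{-1/2}\Delta\Gamma^{-1/2}$ is the centred integral of an operator of norm at most $(x_r^mx_r^{m'})^{1/2}$. So \eqref{e:ros} gives
\[
\|Y\|_p\le C_pb\sum_{m,m'}\mu\sqrt{aa'}\le C_pb .
\]
Lemma~\ref{l:match} completes case (a).

\emph{Step 4: the decomposition in case (b).} Let $\Gamma h=(\iota\int_0^tB^{1/2}h\,ds)_{t=1}^n$ for $h\in\mathcal L$, so that $\Gamma\Gamma^*=C_{\theta_{j+2}}$. Put $\nu_l=2^lpb^2$ for $l\ge0$, and
\[
\rho_l=\Big(\iota\sum_m\Psi_{\nu_la_m}(t,r)w_r^m\Big)_{t=1}^n,\qquad \chi_l=\sum_m\psi_{\nu_la_m}(r)w_r^m .
\]
By \eqref{e:step}, $\mathsf a_r\gamma_r^\theta=\rho_l+\Gamma\chi_l$. By Lemma~\ref{l:flow}(ii), $\chi_l\to0$ geometrically. Telescoping $\rho_l\rho_l^*$ gives
\[
\mathsf a_r\gamma_r^\theta\gamma_r^{\theta*}\mathsf a_r^*=\rho_0\rho_0^*+y_r\Gamma^*+\Gamma y_r^*,\qquad
y_r=\tfrac12\sum_l(\rho_l+\rho_{l+1})(\chi_l-\chi_{l+1})^* .
\]
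Thus \eqref{e:match} holds with
\[
Y=\int(y_r-\E y_r)\,dr,\qquad R=\int\rho_0\rho_0^*\,dr,\qquad R'=\E R .
\]
Let $\pi$ be the coordinate at time $t$. We claim that
\begin{equation}\label{e:claim}
\|\tr\pi R\pi^*\|_p\le Cb^2p,\qquad\|\pi Y\|_p\le Cb\sqrt p .
\end{equation}
Given this, Lemma~\ref{l:match} bounds each coordinate of the error by $Cpb\sqrt\delta$ in $L^p$. Taking the maximum costs a factor $n^{1/p}\le e$, and case (b) follows.

For the first claim let $V_r=|\iota\Psi_{\nu_0a}(t,r)w_r^m|^2/(ab^2)$, so that $V_r\le Z_r^2/b^2$. By \eqref{e:bias} and Lemma~\ref{l:flow}(i),
\[
\int\E(e^{V_r}-1)\,dr\le\int\E[V_re^{Z_r^2/b^2}]\,dr\le Cp .
\]
By \eqref{e:cher}, the $m$th piece of $\pi\rho_0$ has squared $L^2(dr)$ norm at most $C\mu ab^2p$ in $L^p$. Summing square roots over $m$ proves the first claim.

\emph{Step 5: the second claim.} The $(m,m')$ term of $\pi y_r$ is $y=\sum_l\varsigma_l\phi_l^*$, where
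\[
\varsigma_l=\tfrac12\iota(\Psi_{\nu_la}+\Psi_{\nu_{l+1}a})(t,r)w_r^m,\qquad
\phi_l=(\psi_{\nu_la'}-\psi_{\nu_{l+1}a'})(r)w_r^{m'} .
\]
Put $x_l=|\varsigma_l|$, $Z=Z_r$ and $\omega=(aa')^{1/4}$. By \eqref{e:bias} and Lemma~\ref{l:flow}(i),
\begin{equation}\label{e:x}
x_l\le aZ,\qquad\int\E[Z^ie^{Z^2/b^2}x_l^2]\,dr\le C_ib^i\nu_la .
\end{equation}
Lemma~\ref{l:flow}(ii) and Schur's test give
\begin{equation}\label{e:y}
|y|^2\le Ca'Z^2\sum_{l,l'}\frac{x_lx_{l'}}{\nu_l+\nu_{l'}}\le Ca'Z^2\sum_l\frac{x_l^2}{\nu_l}.
\end{equation}

We estimate the three quantities in Talagrand's inequality. First, by \eqref{e:x} and \eqref{e:y},
\begin{equation}\label{e:strong}
\int\E|y|^2dr\le Caa'b^2\sum_l\min(1,n2^{-l})\le C\omega^2b^2\log n .
\end{equation}

Second, let $|\Theta|\le1$ and $v_l=|\Theta\phi_l|$, so that $|\langle y,\Theta\rangle|\le\sum_lx_lv_l$. By Lemma~\ref{l:flow}(iii) and \eqref{e:bias}, there are numbers $\alpha_l,\alpha_l'$ with $\sum_l(\alpha_l^2+\alpha_l'^2)\le C$ and
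\[
v_l\le\alpha_lZ\sqrt{a'/\nu_l},\qquad\int\E[Z^2v_l^2]\,dr\le b^2\alpha_l'^2 .
\]
For $l'\le l$, use the pointwise bounds on $x_lv_l$, and Cauchy--Schwarz on $x_{l'}v_{l'}$. This gives
\[
\int\E[x_lv_lx_{l'}v_{l'}]\,dr\le C\omega^2b^2\,2^{-(l-l')/2}\alpha_l\alpha'_{l'} .
\]
Summing over $l,l'$ gives a bound without a logarithm:
\begin{equation}\label{e:weak}
\int\E\langle y,\Theta\rangle^2dr\le C\omega^2b^2 .
\end{equation}

Third, put $\varrho=C_1\omega b/\sqrt p$. For large $C_1$, \eqref{e:x} and \eqref{e:y} give
\[
|y|/\varrho\le Z^2/b^2,\qquad |y|^4\le Ca^2a'^2Z^6\sum_lx_l^2/\nu_l^2 .
\]
With $V_r=1_{|y|>\varrho}|y|/\varrho$ we obtain
\[
\int\E(e^{V_r}-1)\,dr\le\varrho^{-4}\int\E[|y|^4e^{Z^2/b^2}]\,dr\le C\varrho^{-4}\omega^4b^4/p\le Cp .
\]
By \eqref{e:cher}, the part $y1_{|y|>\varrho}$ contributes at most $C\mu\varrho p$ to $\|\pi Y\|_p$.

Integrate the remaining part $y1_{|y|\le\varrho}$ over consecutive blocks of length $\mu$, and centre. The even blocks are independent, and so are the odd blocks. Each is bounded by $2\mu\varrho$. Their variance sums are at most $\mu$ times the bounds \eqref{e:strong} and \eqref{e:weak}. Since $p\ge\log n$, Talagrand's inequality bounds this contribution by $C\mu\omega b\sqrt p$.

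Finally $\sum_{m,m'}\mu\omega<\infty$, which proves \eqref{e:claim}.
\end{proof}

\section{Deviation estimate}

\begin{proof}[Proof of Theorem~\ref{t:dev}]
Let $p\ge2$ and $n=\max(2,\lceil T/\e\rceil)$. Extend $u$ by $u(T)$ after time $T$. We work conditionally on $W_1$, so that $x_\tau=u(\e\tau)$ is deterministic. All constants $\Pi$ have finite moments by Lemma~\ref{l:slow}.

For a process $X$ in fast time write $X_\e(t)=\e X(t/\e)$. Then $N=\hat N_\e$, where $\hat N(\tau)=\int_0^\tau\xi(x_\sigma,\sigma)\,d\sigma$. By Lemma~\ref{l:lin}, it suffices to compare $\cS\hat N_\e$ with $\sqrt\e z$.

\emph{Checking \eqref{e:hyp}.} Take $\cK=H^{3/4}$ and $\cH=H^{1/8}$. The embedding is Hilbert--Schmidt because $\sum i^{-5/4}<\infty$; let $\iota$ be a normalised multiple of it. Put
\[
\gamma_r=\int_r^\infty\Xi(x_\sigma;\sigma,r)\,d\sigma .
\]
By Lemma~\ref{l:fast}, $\gamma_r$ is bounded by $C$ in $\HS(H,H)$, and by $\Pi\sqrt q$ in $L^q(\Omega;\HS(H,H^1))$.

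Let $\tilde\gamma_r$ be obtained by resampling the noise outside $[r-m,r+m]$. For $\sigma\le r+m$, Lemma~\ref{l:fast}(ii),(iii) and \eqref{e:forget} show that $\Xi$ changes in $\HS(H,H)$ by at most
\[
\Pi k(\sigma-r)\min(1,e^{-\kappa m}Z),\qquad\text{where }\|Z\|_q\le\Pi\sqrt q .
\]
The range $\sigma>r+m$ contributes $Ce^{-\kappa m}$. Since $\min(1,s)\le\sqrt s$, the norm of $\gamma_r-\tilde\gamma_r$ in $L^q(\Omega;\HS(H,H))$ is at most $\Pi e^{-\kappa m}q^{1/4}$. Now $|\cdot|_{3/4}\le|\cdot|^{1/4}|\cdot|_1^{3/4}$, so \eqref{e:hyp} holds with
\[
L=\Pi,\qquad\beta=\tfrac1{16}+\tfrac38=\tfrac7{16}.
\]
Let $M$ and $G$ be as in Theorem~\ref{t:kmt}.

\emph{From $\hat N$ to $M$.} Differentiating \eqref{e:frozen} along Cameron--Martin directions shows that $\xi(x,\sigma)$ has Malliavin derivative $D_r\xi(x,\sigma)=1_{r<\sigma}\Xi(x;\sigma,r)$. Since $\hat N$ is centred, the Clark--Ocone formula~\cite{Nu} in the variable $\theta$ gives
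\[
\hat N(\tau)=\int_0^1\!\!\int_\R(D_r\hat N(\tau))^\theta\,\WW(dr,d\theta).
\]
By Lemma~\ref{l:fast}, the norm of $D_r\hat N(\tau)-1_{[0,\tau]}(r)\gamma_r$ in $L^q(\Omega;\HS(H,H^1))$ is at most $\Pi\sqrt q\,(e^{-\kappa|r|}+e^{-\kappa|\tau-r|})$. Burkholder's inequality yields
\begin{equation}\label{e:NM}
\|\,|\hat N(\tau)-M(\tau)|_1\|_q\le\Pi q .
\end{equation}

\emph{From $G$ to $z$.} Define $\Sigma_r:L^2([0,1]\times\Omega;H)\to H$ by $\Sigma_r\phi=\int_0^1\E[\gamma_r^\theta\phi_\theta]\,d\theta$. Then $G$ can be realised as the integral of $\Sigma_r$ against a cylindrical Wiener process. Define $\gamma_r^\circ$, $\Sigma_r^\circ$ and $G^\circ$ in the same way, with $x_r$ in place of $x_\sigma$ and with the same Wiener process.

By stationarity, $\Sigma_r^\circ\Sigma_r^{\circ*}$ depends only on $x_r$. Applying \eqref{e:NM} to a constant path identifies it with the limiting covariance per unit time of $\int\xi(x_r,\sigma)\,d\sigma$. Thus
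\begin{equation}\label{e:B}
B(x_r)=\Sigma_r^\circ\Sigma_r^{\circ*}=\int_0^1\E\big[(\gamma_r^\circ)^\theta(\gamma_r^\circ)^{\theta*}\big]\,d\theta .
\end{equation}
Hence $\cS G^\circ_\e$ has the conditional law of $\sqrt\e z$. By Lemma~\ref{l:fast}(i) and (iii),
\[
|\Sigma_r-\Sigma_r^\circ|_\HS\le\Pi\int_0^\infty k(\sigma)|x_{r+\sigma}-x_r|\,d\sigma .
\]
After averaging over $W_1$ this is $O(\sqrt\e)$. So $(G-G^\circ)_\e$ has increments $O(\e\sqrt{t-s})$. Lemma~\ref{l:conv}(i) and \eqref{e:S1} give $\sup_t|\cS(G-G^\circ)_\e|=O(\e)$. It remains to compare $\cS\hat N_\e$ with $\cS G_\e$.

\emph{Fixed time.} By \eqref{e:NM} and \eqref{e:S2}, $\cS(\hat N-M)_\e(t)=O(\e)$. The stochastic Fubini theorem gives
\[
\cS M_\e(t)=\e\int_0^1\!\!\int_0^{t/\e}U(t,\e r)\gamma_r^\theta\,\WW(dr,d\theta),
\]
and $\cS G_\e(t)$ is the centred Gaussian with the same covariance. The family $1_{r\le t/\e}U(t,\e r)\gamma_r$ satisfies \eqref{e:hyp} with $L=\Pi$. Theorem~\ref{t:kmt}(a) bounds the conditional distance by $\Pi\e$. This proves \eqref{e:fixed}.

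\emph{Paths.} Take $q=p+\log n$, so that a maximum over $n$ variables costs only a constant factor in $L^q$. By Theorem~\ref{t:kmt}(b) and \eqref{e:NM}, there is a coupling with
\[
\Big\|\max_{i\le n}|\hat N(i)-G(i)|_{1/8}\Big\|_q\le\Pi q .
\]
Extend it to the full paths by sampling each one conditionally on its values at the integers. On a unit interval, the oscillations of $\hat N$ and $G$ in $H^{1/8}$ have $L^q$ norm at most $\Pi\sqrt q$. This follows from Lemma~\ref{l:fast}(i) for $\hat N$, and from Burkholder's inequality for $G$. Therefore
\[
\Big\|\sup_{\tau\le n}|\hat N(\tau)-G(\tau)|_{1/8}\Big\|_p\le\Pi(p+\log n).
\]
Now \eqref{e:S2} proves \eqref{e:path}.
\end{proof}

\section{Application to the FitzHugh--Nagumo system, and sharpness}

The stochastic FitzHugh--Nagumo system of \cite{WR} has $f=u-u^3+v$ and $g=u-v$. Hypotheses \textbf{H$_1$} and \textbf{H$_2$} hold on an interval of any length. With $R=(I-A)^{-1}$ we find $\bar f(u)=u-u^3+Ru$ and $\gamma_r=RQ_2^{1/2}$. The deviation equation is therefore
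\[
dz=[Az+(1-3u^2)z+Rz]\,dt+RQ_2^{1/2}d\overline W .
\]
Under \textbf{H$_3$}, both estimates of Theorem~\ref{t:dev} hold. The term $Rz$ is the response of the fast variable to the deviation. It is missing from the corresponding equation in the arXiv version of \cite{WR}.

For the lower bounds we use a bounded nonlinearity. The argument for (b) compares increments over windows of logarithmic length, as in the Erd\H os--R\'enyi law~\cite{ER}.

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Let $D=(0,\pi)$ and $e_1(x)=\sqrt{2/\pi}\sin x$. Take
\[
f=\sin v,\quad g=0,\quad Q_1=0,\quad Q_2=e_1\otimes e_1,\quad u_0=0,\quad v_0=e_1 .
\]
Then $\eta_x$ is $e_1$ times a scalar Ornstein--Uhlenbeck process of variance $1/2$. Hence $\bar f=0$, $\bar f'=0$ and $u=0$. The modes $X=\langle u^\e,e_1\rangle$ and $Z=\langle z,e_1\rangle$ satisfy
\[
\dot X=-X+\langle\sin v^\e,e_1\rangle,\qquad dZ=-Z\,dt+\sqrt b\,d\omega ,
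\]
where $\omega$ is a Brownian motion and $b=\langle Be_1,e_1\rangle$. By \eqref{e:B} and Jensen's inequality,
\[
b\ge\langle\E\gamma_r\,e_1,e_1\rangle^2=\Big(\int_De_1^2\,e^{-e_1^2/4}dx\Big)^2>0 .
\]

For (a), note that $v^\e(s)=(e^{-s/\e}+N_s)e_1$, where $N_s$ is a centred Gaussian of variance at most $1/2$. Since $0\le e_1<1$, we have $\E\sin v^\e(s)\ge ce^{-s/\e}e_1$. So $\E X(t)\ge c\e$ for $\e\le t\le T$, whereas $\E Z(t)=0$.

For (b), put $h=(b/16)\,\e\log(1/\e)$. Since $|\langle\sin v^\e,e_1\rangle|\le2$,
\[
|X((i+1)h)-e^{-h}X(ih)|\le2h=(b/8)\,\e\log(1/\e)
\]
for all $i$. The variables $Z((i+1)h)-e^{-h}Z(ih)$, $0\le i<\lfloor T/h\rfloor$, are independent centred Gaussians with variance asymptotic to $bh$. With probability tending to one, their maximum exceeds $\sqrt{bh\log(1/\e)}$. Multiplied by $\sqrt\e$, this level is $(b/4)\,\e\log(1/\e)$. On that event, whatever the coupling,
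\[
2\sup_{t\le T}|X(t)-\sqrt\e Z(t)|\ge(b/8)\,\e\log(1/\e).\qedhere
\]
\end{proof}

\end{document}
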